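\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\title{The bang-bang problem for the heat equation\\ with a time-dependent potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of steering the solution of
$$\partial_ty-\Delta y+a(x,t)y=u$$
to zero in minimal time, by a control supported in an open set $\omega$ and subject to $\|u(t)\|_{L^2}\le M$. Whether optimal controls are bang-bang for every bounded potential was left open by Wang, Xu and Zhang. We show that the answer is negative in every dimension $n\ge2$. On the unit ball, with $\omega$ a small concentric ball, there is a smooth potential for which both the bang-bang property and uniqueness fail, for a whole interval of values of $M$. In contrast, if $\omega$ is the complement of finitely many disjoint closed balls, then for every bounded potential the optimal control is unique and bang-bang.
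\end{abstract}

\section{Introduction}\label{sec:intro}

For $n\ge2$, a bounded domain $\Om\subset\R^n$ of class $C^2$ and a non-empty open set $\omega\subset\Om$, consider the controlled heat equation
\begin{equation}\label{state}
\left\{
\begin{aligned}
\partial_ty-\Delta y+ay&=u&&\mbox{in }\Om\times(0,\infty),\\
y&=0&&\mbox{on }\partial\Om\times(0,\infty),\\
y(0)&=y_0&&\mbox{in }\Om,
\end{aligned}
\right.
\end{equation}
where $a\in L^\infty(\Om\times(0,\infty))$ and $y_0\in L^2(\Om)\setminus\{0\}$. The control $u$ is extended by zero outside $\omega$, and the solution is denoted by $y_u$. For $M>0$, the competitor class
$$
\U_M:=\big\{u\in L^\infty(0,\infty;L^2(\omega)):\ \|u(t)\|_{L^2(\omega)}\le M\mbox{ for a.e. }t\big\}
$$
leads to the minimum problem
\begin{equation}\label{problem}
T(M):=\inf\big\{T>0:\ y_u(T)=0\mbox{ for some }u\in\U_M\big\}.
\end{equation}
When $T(M)<\infty$, a control $u\in\U_M$ is \emph{optimal} if $y_u(T(M))=0$, and we agree to set it equal to zero after $T(M)$. The problem has the \emph{bang-bang property} if every optimal control satisfies $\|u(t)\|_{L^2(\omega)}=M$ for a.e.\ $t\in(0,T(M))$. Our aim is to decide whether this holds for general potentials.

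We first recall what is known. For equations that do not depend on time, the bang-bang property goes back to Fattorini \cite{Fa} when $\omega=\Om$. It was proved by Mizel and Seidman \cite{MS} for boundary controls in one dimension, and by G.~Wang \cite{W} for arbitrary $\omega$. See \cite{PWZ,WY} for semilinear equations, \cite{LWZ} for singular potentials and \cite{WWXZ} for a general account. The usual proof exploits any slack in the constraint to translate the trajectory in time, and so it needs an autonomous equation. For potentials depending on $t$, observability from measurable sets is available \cite{PW,PWZ,WZ}, and it gives the bang-bang property for controls of minimal norm on a \emph{fixed} time interval. The minimal time problem was taken up by Wang, Xu and Zhang \cite{WXZ}. They found a sufficient condition, in terms of spaces of solutions of the adjoint equation, and obtained the bang-bang property for $a=a_1(x)+a_2(t)$. The case of a general $a(x,t)$ remained open; it is stated as an open problem in the introduction of \cite{WY}.

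Our first result settles the question in the negative. Here $B_r$ is the open ball of radius $r$ centred at the origin.

\begin{Theorem}\label{thm:neg}
Let $n\ge2$ and $\Om=B_1$. There is $r_0\in(0,\frac12)$, depending only on $n$, with the following property. Let $\omega=B_r$ with $0<r\le r_0$, and let $\Lambda>1$. Then there exist $T\in(0,1)$, a Dirichlet eigenfunction $y_0$ of the Laplacian, and a potential $a\in C^\infty(\overline\Om\times[0,\infty))$ with $|a|\le1/\Lambda$ and $a=0$ for $t\ge T$, such that
$$
T(M)=T\qquad\forall M\in[1/\Lambda,\Lambda].
$$
For each of these $M$ there are infinitely many optimal controls, and one of them vanishes on a subset of $(0,T)$ of measure at least $0.99\,T$.
\end{Theorem}

In particular, the sufficient condition of \cite{WXZ} can fail, even for small smooth potentials. The second result shows that the answer depends on the shape of $\omega$. For instance, it changes if $B_r$ is replaced by $B_1\setminus\overline B_r$ in Theorem \ref{thm:neg}.

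\begin{Theorem}\label{thm:pos}
Let $n\ge2$, and assume that $\Om\setminus\omega$ is a finite union of pairwise disjoint closed balls. Let $a\in L^\infty(\Om\times(0,\infty))$, $y_0\in L^2(\Om)\setminus\{0\}$ and $M>0$ be such that $T:=T(M)<\infty$. Then there is exactly one optimal control $u$, and it is bang-bang. More precisely, there is a solution $\psi\in C([0,T);L^2(\Om))$ of
\begin{equation}\label{adjoint}
-\partial_t\psi-\Delta\psi+a\psi=0\quad\mbox{in }\Om,\qquad\psi=0\quad\mbox{on }\partial\Om,
\end{equation}
with $\int_0^T\|\psi(t)\|_{L^2(\omega)}\,dt\le1$ and $\|\psi(t)\|_{L^2(\omega)}>0$ for a.e.\ $t$, such that
\begin{equation}\label{sign}
u(t)=M\,\frac{\psi(t)|_\omega}{\|\psi(t)\|_{L^2(\omega)}}\qquad\mbox{for a.e. }t\in(0,T).
\end{equation}
\end{Theorem}

The proof of Theorem \ref{thm:pos} parallels the scheme by which Carano and Moser \cite{CM}, building on \cite{KM}, prove uniqueness for the minimisation of $\|(-\Delta)^su\|_{L^\infty}$. Approximating problems provide multipliers of unit mass, which converge locally to a solution of a linear equation. Unique continuation shows that a non-trivial limit is non-zero almost everywhere, and then every minimiser must saturate the constraint. The delicate point is what the multipliers do outside the region where they converge. In \cite{CM} this is handled by testing them against an improved competitor, built with the Kelvin transform.

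In our setting, the approximating problems are posed on $(0,T-h)$, and compactness is lost at $t=T$. The construction of the multiplier is of a kind familiar in control theory (compare \cite{WXZ}), and it works in every geometry. Everything then depends on the analogue of the test in \cite{CM}, for which we use a translate of the optimal trajectory. When $\Om\setminus\omega$ consists of balls, we estimate the resulting error with the Appell transform, the parabolic counterpart of the Kelvin transform. The weight that appears is the limiting Carleman weight used by Dard\'e and Ervedoza \cite{DE} for the free heat equation in one dimension.

For Theorem \ref{thm:neg}, we construct a trajectory and a family of multipliers for which such a test is impossible. Short pulses of the potential pass a part of the state from one whispering gallery mode to the next, doubling the frequency each time, and a very small control removes the rest. The frequency becomes infinite at time $T$, and the state vanishes there. Before $T$, the part that is passed on is almost invisible from $\omega$, so removing it is expensive. Transfers to higher and higher frequencies are familiar from counterexamples to unique continuation and backward uniqueness \cite{Pl,Mi}. The cost of observing whispering gallery modes from small balls is studied in \cite{LL}, and the removal step uses the flatness method \cite{MRR}.

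We do not know how to characterise the sets $\omega$ for which the bang-bang property holds for all bounded potentials. Nor do we know whether it can fail for a potential that is analytic in time.

\section{Notation}\label{sec:not}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Om)$, or of $L^2(\R^n)$ for functions defined on $\R^n$. The norms of $L^2(\omega)$ and $L^2(\Sp)$ are $\|\cdot\|_\omega$ and $\|\cdot\|_{\mathbb S}$. The Dirichlet heat semigroup on $\Om$ is $S(t)$, and solutions are understood in the mild sense. A hat denotes the Fourier transform in the space variable. We write $A\lesssim B$ if $A\le CB$, for a constant $C$ whose dependence is specified in each subsection.

For $T>0$, let $\A_T$ be the space of solutions $\psi\in C([0,T];L^2(\Om))$ of \eqref{adjoint}, and set
$$
[\psi]_T:=\int_0^T\|\psi(t)\|_\omega\,dt.
$$
If $y$ solves $\partial_ty-\Delta y+ay=f\in L^1(0,T;L^2(\Om))$ with Dirichlet conditions, then
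\begin{equation}\label{duality}
\langle y(T),\psi(T)\rangle-\langle y(0),\psi(0)\rangle=\int_0^T\langle f,\psi\rangle\,dt\qquad\forall\psi\in\A_T.
\end{equation}

\section{Properties of solutions to the heat equation}\label{sec:prel}
We collect here the results needed from the literature. The first is proved in \cite{PW} for convex domains and in \cite{PWZ} for $C^2$-domains; see also \cite{WZ}.

\begin{Theorem}[Observability]\label{thm:obs}
Let $0\le t_1<t_2$, and let $E\subset(t_1,t_2)$ have positive measure. There is $C>0$ such that
$$
\|\psi(t_1)\|\le C\int_E\|\psi(t)\|_\omega\,dt\qquad\forall\psi\in\A_{t_2}.
$$
\end{Theorem}

\begin{Remark}\label{rem:obs}
Together with the energy estimate, this gives a constant $C(t_1,t_2)$ such that
\begin{equation}\label{interior}
\sup_{0\le t\le t_1}\|\psi(t)\|\le C(t_1,t_2)\,[\psi]_T\qquad\forall T\ge t_2,\quad\forall\psi\in\A_T.
\end{equation}
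We also use two standard consequences of parabolic smoothing. The map $\psi(t_2)\mapsto\psi|_{[0,t_1]}$ is compact from $L^2(\Om)$ to $C([0,t_1];L^2(\Om))$. Moreover, for $u\in\U_M$, the state $y_u$ is bounded in $H^1_0(\Om)$ on compact subintervals of $(0,\infty)$.
\end{Remark}

Let $j_{\nu,1}<j_{\nu,2}<\dots$ be the positive zeros of the Bessel function $J_\nu$, $\nu\ge0$. We recall from \cite{Wat} that
\begin{equation}\label{zeros}
j_{\nu,1}>\nu,\qquad j_{\nu,1}=\nu+O(\nu^{1/3})\ \mbox{ as }\nu\to\infty,\qquad j_{\nu,2}>j_{\nu,1}+\pi\ \mbox{ if }\nu>\tfrac12.
\end{equation}
The space $L^2(B_1)$ has an orthonormal basis of Dirichlet eigenfunctions
\begin{equation}\label{eigen}
\varphi=\rho^{1-n/2}R(\rho)H(x/\rho),\qquad\rho=|x|.
\end{equation}
Here $H$ is a normalised spherical harmonic of some degree $m$, and $R$ is a multiple of $J_\nu(\sqrt\lambda\rho)$, where $\nu=m+\frac n2-1$ and $\lambda=j_{\nu,i}^2$ is the eigenvalue. With a suitable choice of sign,
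\begin{equation}\label{radial}
L_\nu R:=R''+\frac{R'}\rho-\frac{\nu^2}{\rho^2}R=-\lambda R,\qquad R(1)=0,\qquad R'(1)=-\sqrt{2\lambda}.
\end{equation}
The last identity follows from $\int_0^1J_\nu(j\rho)^2\rho\,d\rho=\frac12J_\nu'(j)^2$, valid for $j=j_{\nu,i}$.

Finally, Landau's inequality \cite{La} states that $|J_\nu(x)|\le x^{-1/3}$ for all $\nu\ge0$ and $x>0$. It yields a simple instance of the radially weighted restriction estimates of \cite{BRV}.

\begin{Lemma}[Traces on spheres]\label{lem:trace}
Let $w$ be a positive continuous function on an interval $I\subset[0,\infty)$, and let $f\in L^2(\R^n)$ have compact support in $\{|X|\in I\}$. Then, for $\ell>0$,
$$
\|\hat f(\ell\,\cdot)\|_{\mathbb S}^2\le C_n\,\ell^{\frac43-n}\left(\int_I\rho^{1/3}w(\rho)^{-2}\,d\rho\right)\|w(|\cdot|)f\|^2.
$$
\end{Lemma}
\begin{proof}
Expand $f=\sum_Hf_H(|X|)H(X/|X|)$ in spherical harmonics. By \cite[Ch.~IV, \S3]{SW}, the coefficient of $H$ in $\hat f(\ell\,\cdot)$ has modulus
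$$c_n\,\ell^{1-n/2}\left|\int_If_H(\rho)J_\nu(\ell\rho)\rho^{n/2}\,d\rho\right|.$$
Apply the Cauchy--Schwarz inequality and Landau's inequality, and sum over $H$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
The proof has four parts. The first two, on existence and on the multiplier, hold for any $\omega$. The third proves Theorem \ref{thm:pos}. The fourth proves Theorem \ref{thm:neg} and can be read independently.

\subsection{Existence and strict positivity of the minimal time}
Assume that $T:=T(M)<\infty$. Take $T_k\to T$ and $u_k\in\U_M$ with $y_{u_k}(T_k)=0$, and set $u_k=0$ after $T_k$. A subsequence converges weakly$^*$ to some $u\in\U_M$. For every $t>T$ we have $y_{u_k}(t)=0$ for large $k$, hence $y_u(t)=0$. By continuity, $y_u(T)=0$. So $u$ is optimal, and $T>0$ because $y_0\ne0$.

\subsection{Construction of the multiplier}\label{subs:mult}
Let $0<h<T$. The set $\{y_u(T-h):u\in\U_M\}$ is convex and weakly compact, and it does not contain $0$. Hence there is $\psi_h\in\A_{T-h}$ with $\langle y_u(T-h),\psi_h(T-h)\rangle<0$ for all $u\in\U_M$. Using \eqref{duality} and maximising over $u$, we find
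$$\langle y_0,\psi_h(0)\rangle+M[\psi_h]_{T-h}<0.$$
In particular $\psi_h(0)\neq0$, so $[\psi_h]_{T-h}>0$ by Theorem \ref{thm:obs}. After normalisation,
\begin{equation}\label{psih}
[\psi_h]_{T-h}=1,\qquad-\langle y_0,\psi_h(0)\rangle>M.
\end{equation}
By Remark \ref{rem:obs} and a diagonal argument, along a sequence $h\to0$ we have
\begin{equation}\label{conv}
\psi_h\to\psi\quad\mbox{in }C([0,t];L^2(\Om))\qquad\forall t<T.
\end{equation}
The limit solves \eqref{adjoint} on $[0,T)$, and $\int_0^T\|\psi\|_\omega\,dt\le1$.

\begin{Lemma}[Non-triviality of $\psi$]\label{lem:nontriv}
We have $\|\psi(t)\|_\omega>0$ for a.e.\ $t\in(0,T)$.
\end{Lemma}
\begin{proof}
Otherwise, Theorem \ref{thm:obs} gives $\psi(0)=0$. But $-\langle y_0,\psi(0)\rangle\ge M$ by \eqref{psih} and \eqref{conv}.
\end{proof}

\subsection{Uniqueness outside a union of balls}\label{subs:pos}
Assume the hypotheses of Theorem \ref{thm:pos}. Let $u$ be any optimal control and $y=y_u$, so that $y(t)=0$ for $t\ge T$. In this subsection, implicit constants may depend on the data and on $u$, but not on $h$, $\eps$ or the adjoint solution. The main step is the following estimate.

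\begin{Lemma}[No loss at the final time]\label{lem:noloss}
There are $h_0>0$ and a function $e(\delta)$, tending to $0$ as $\delta\to0$, such that for all $0<h,\delta\le h_0$ and all $\phi\in\A_{T-h}$,
$$
\int_0^\delta\!\!\int_\Om|y(x,T-\sigma)|\,|\phi(x,T-h-\sigma)|\,dx\,d\sigma\le e(\delta)\,[\phi]_{T-h}.
$$
\end{Lemma}

We prepare the proof with two weighted estimates on one of the balls forming $\Om\setminus\omega$. After a translation, this ball is $\overline B_d$, and $B_{d+\eta}\setminus\overline B_d\subset\omega$ for some $\eta>0$. Put
$$
s_0:=\max\{1,\,1/\eta,\,4/T,\,16\|a\|_\infty\}.
$$
Fix a smooth $\zeta_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $\zeta_1(s):=1-\zeta_0(s-s_0)$. For a function $g(x,\sigma)$, define the Appell transforms
$$
(\T^\pm g)(X,s):=s^{-n/2}e^{\pm\vartheta}g\Big(\frac Xs,\frac1s\Big),\qquad\vartheta:=\frac{|X|^2-d^2s^2}{4s}.
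$$
Apart from the factors $e^{\pm\vartheta}$, they preserve the $L^2$-norm in space. Direct differentiation gives
\begin{equation}\label{appell}
\Big(\partial_s\pm\Delta\pm\frac{d^2}4\Big)\T^\pm g=-s^{-2}\,\T^\pm(\partial_\sigma g\mp\Delta g).
\end{equation}
We keep the letter $a$ for the potential in the new variables, as only its bound matters. For a frequency $\xi\in\R^n$ we write
$$\mu:=|\xi|^2-d^2/4.$$

\begin{Lemma}[Decay of the state]\label{lem:state}
Let $z(x,\sigma):=y(x,T-\sigma)$. Then
$$\|\T^-z(s)\|_{L^2(B_{ds})}\lesssim s^{-4/3}\qquad\forall s\ge s_0+1.$$
\end{Lemma}
\begin{proof}
Take $\chi\in C_c^\infty(B_{d+\eta})$ equal to $1$ near $\overline B_d$. For small $\eps>0$, set
$$
z_\eps(x,\sigma):=\chi(x)\zeta_1(1/\sigma)\,y(x,T+\eps-\sigma),\qquad Q:=\T^-z_\eps.
$$
It suffices to prove $\|Q(s)\|\lesssim s^{-4/3}$ and let $\eps\to0$. Note that $Q$ is supported in $\{|X|\le(d+\eta)s\}$, and that it vanishes for $s\le s_0$ and for $s\ge1/\eps$.

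We have $-\partial_\sigma z_\eps-\Delta z_\eps=-az_\eps+g$, where $\|g(\sigma)\|\lesssim1$ by Remark \ref{rem:obs}. Moreover, $g(\sigma)=0$ in $B_d$ when $1/\sigma\ge s_0+1$. By \eqref{appell},
$$
\partial_s\hat Q+\mu\hat Q=\hat f,\qquad f:=-s^{-2}aQ+f_1,\qquad f_1:=s^{-2}\T^-g.
$$
We have $\|f_1(s)\|\lesssim s^{-2}$. For $s\ge s_0+1$, the function $f_1(s)$ is supported in $\{|X|\ge ds\}$, where $\vartheta\ge\frac d2(|X|-ds)$. Thus
\begin{equation}\label{layer}
\big\|e^{\frac d2(|X|-ds)}f_1(s)\big\|\lesssim s^{-2}\qquad\forall s\ge s_0+1.
\end{equation}
Since $Q$ has compact support in $s$, for every $\xi$ we have both
\begin{equation}\label{two}
\hat Q(s)=\int_0^se^{-\mu(s-s')}\hat f(s')\,ds'\qquad\mbox{and}\qquad\hat Q(s)=-\int_s^\infty e^{-\mu(s-s')}\hat f(s')\,ds'.
\end{equation}
We use the first formula for $\mu>0$ and the second for $\mu\le0$, so that the kernel is always $e^{-|\mu||s-s'|}$.

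\textit{Step 1: a first bound.} By Plancherel's theorem,
$$\sup_s\|Q(s)\|\le\int_{s_0}^\infty\|f(s')\|\,ds'\le\frac{\|a\|_\infty}{s_0}\sup_s\|Q(s)\|+C.$$
Hence $\|Q(s)\|\lesssim1$ and $\|f(s)\|\lesssim s^{-2}$.

\textit{Step 2: an improvement.} Let $F(s,\ell):=\hat f(s,\ell\,\cdot)\in L^2(\Sp)$. We claim that if $0<\gamma<1$ and
\begin{equation}\label{hyp}
\|F(s,\ell)\|_{\mathbb S}+s^{-1}\|\partial_\ell F(s,\ell)\|_{\mathbb S}\lesssim s^{-1-\gamma}\qquad\forall\ell\in[d/4,d],
\end{equation}
then $\|Q(s)\|\lesssim s^{-\frac12-\gamma}$.

For $|\xi|\notin[d/4,d]$ we have $|\mu|\ge c>0$. These frequencies contribute at most $\int e^{-c|s-s'|}\|f(s')\|\,ds'\lesssim s^{-2}$ to $\|Q(s)\|$. For $|\xi|=\ell\in[d/4,d]$, the quantities $|\mu|$ and $|\ell-d/2|$ are comparable. So it is enough to prove
\begin{equation}\label{res}
\|\hat Q(s,\ell\,\cdot)\|_{\mathbb S}\lesssim\frac{s^{-\gamma}}{1+|\mu|s},
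\end{equation}
and then to integrate its square in $\ell$.

If $\mu\le0$, then \eqref{res} follows at once from \eqref{two} and \eqref{hyp}. If $\mu>0$, the same is true for the part of the integral over $(s/2,s)$. For the remaining part, observe that \eqref{two} with $\mu=0$ gives $\int_0^\infty F(s',d/2)\,ds'=0$. Therefore this part equals
$$
e^{-\mu s}\int_0^{s/2}\big(e^{\mu s'}F(s',\ell)-F(s',d/2)\big)\,ds'-e^{-\mu s}\int_{s/2}^\infty F(s',d/2)\,ds'.
$$
By \eqref{hyp}, the first integrand has norm $\lesssim e^{\mu s/2}\mu\,(s')^{-\gamma}$. So the whole expression has norm $\lesssim e^{-\mu s/2}(1+\mu s)s^{-\gamma}$, which proves \eqref{res} and the claim.

\textit{Step 3: conclusion.} Apply Lemma \ref{lem:trace} to $aQ$ with $w=1$, and to $f_1$ with the weight in \eqref{layer} (with $w=1$ if $s\le s_0+1$). To estimate $\partial_\ell F$, do the same after multiplying by $X$, and recall that $|X|\lesssim s$ on the supports. We find that the left-hand side of \eqref{hyp} is
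$$
\lesssim s^{-2+\frac23}\|Q(s)\|+s^{-2+\frac16}.
$$
By Step 1, \eqref{hyp} holds with $\gamma=\frac13$, so $\|Q(s)\|\lesssim s^{-5/6}$. Then \eqref{hyp} holds with $\gamma=\frac56$, so $\|Q(s)\|\lesssim s^{-4/3}$.
\end{proof}

\begin{Lemma}[Growth of adjoint solutions]\label{lem:adj}
Let $0<h\le h_1:=1/(2s_0+2)$, $\phi\in\A_{T-h}$ and $p(x,\sigma):=\phi(x,T-h-\sigma)$. Then
$$
\int_{s_1}^\infty s^{-10/3}\|\T^+p(s)\|_{L^2(B_{ds})}\,ds\lesssim s_1^{-1/3}\,[\phi]_{T-h}\qquad\forall s_1\ge s_0+1.
$$
\end{Lemma}
\begin{proof}
Let $\zeta(X,s):=\zeta_0(|X|-ds)\zeta_1(s)$ and $P:=\zeta\,\T^+p$. On the support of $\zeta$ we have $\vartheta\lesssim1$. In particular, $\sup_s\|P(s)\|$ is finite. By \eqref{appell},
$$
\partial_s\hat P-\mu\hat P=\hat G,\qquad G:=s^{-2}aP+g_0+\operatorname{div}g_1,
$$
where $g_0:=(\partial_s\zeta-\Delta\zeta)\T^+p$ and $g_1:=2(\T^+p)\nabla\zeta$.

For $s\ge s_0+1$, both $g_0$ and $g_1$ are supported in $\{ds\le|X|\le ds+1\}$, which corresponds to a subset of $\overline\omega$. Hence $\|g_i(s)\|\lesssim\|p(1/s)\|_\omega$. For $s_0\le s\le s_0+1$, we have $\|g_i(s)\|\lesssim[\phi]_{T-h}$, by \eqref{interior} with $t_1=T-2h_1$ and $t_2=T-h_1$. So $m(s):=s^{-2}(\|g_0(s)\|+\|g_1(s)\|)$ satisfies
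$$\int_{s_0}^\infty m(s)\,ds\lesssim[\phi]_{T-h}.$$

For $\mu\le1/s$ we write $\hat P(s)=\int_{s_0}^se^{\mu(s-s')}\hat G(s')\,ds'$. For $\mu>1/s$ we write $\hat P(s)=-\int_s^\infty e^{\mu(s-s')}\hat G(s')\,ds'$, which is allowed because $\hat P$ and $\hat G$ grow at most polynomially in $s$. In both cases,
$$
s^{-2}e^{\mu(s-s')}\le8\,(s')^{-2}e^{-|\mu||s-s'|/2}
$$
on the range of integration. In the second case, this follows from $t^2e^{-(t-1)/2}\le8$ with $t=s'/s$.

Since $|\xi|e^{-|\mu|\tau/2}\lesssim1+\tau^{-1/2}$ for $\tau>0$, Plancherel's theorem shows that $V(s):=s^{-2}\|P(s)\|$ satisfies
\begin{equation}\label{V}
V(s)\le8\|a\|_\infty K+C\int_{s_0}^\infty\big(1+|s-s'|^{-1/2}\big)m(s')\,ds',
\end{equation}
where $K:=\int_{s_0}^\infty s^{-2}V(s)\,ds<\infty$. Multiply \eqref{V} by $s^{-2}$ and integrate. As $8\|a\|_\infty/s_0\le\frac12$, we obtain $K\lesssim[\phi]_{T-h}$. Now multiply \eqref{V} by $s^{-4/3}$ and integrate over $(s_1,\infty)$. This gives the assertion, because $\int_{s_1}^\infty s^{-4/3}(1+|s-s'|^{-1/2})\,ds\lesssim s_1^{-1/3}$ uniformly in $s'$.
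\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noloss}]
Let $h_0$ be the least of the numbers $h_1$ associated with the balls. The integral over $\omega$ is at most $\sup_{\sigma\le\delta}\|y(T-\sigma)\|\,[\phi]_{T-h}$, and $y(T)=0$. On each ball, the two exponential weights cancel, and Lemmas \ref{lem:state} and \ref{lem:adj} give
$$
\int_0^\delta\!\!\int_{B_d}|z||p|\,dx\,d\sigma=\int_{1/\delta}^\infty\int_{B_{ds}}|\T^-z|\,|\T^+p|\,dX\,\frac{ds}{s^2}\lesssim\delta^{1/3}[\phi]_{T-h}.\qedhere
$$
\end{proof}

We can now test the multipliers against a competitor that vanishes before time $T$.

\begin{Lemma}[Necessity of the optimality system]\label{lem:nec}
The control $u$ satisfies \eqref{sign}, with $\psi$ as in Section \ref{subs:mult}.
\end{Lemma}
\begin{proof}
Let $y^h$, $u^h$ and $a^h$ be the functions $y$, $u$ and $a$ evaluated at time $t+h$. Then $y^h(T-h)=0$ and
$$\partial_ty^h-\Delta y^h+ay^h=u^h+(a-a^h)y^h.$$
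By \eqref{duality},
$$
-\langle y(h),\psi_h(0)\rangle=\int_0^{T-h}\langle u^h,\psi_h\rangle\,dt+R_h,\qquad R_h:=\int_0^{T-h}\langle(a-a^h)y^h,\psi_h\rangle\,dt.
$$
Fix $\delta\le h_0$ and split $R_h$ at $t=T-h-\delta$. For $h\le\delta/2$, Lemma \ref{lem:noloss} and \eqref{interior} yield
$$
|R_h|\le2\|a\|_\infty e(\delta)+C(T-\delta,T-\delta/2)\int_0^T\|(a-a^h)y^h\|\,dt.
$$
The last integral tends to $0$ with $h$. Indeed, $y^h\to y$ in $L^2(\Om\times(0,T))$, while $a^h\to a$ boundedly and in measure on this set. As $\delta$ is arbitrary, $R_h\to0$.

Since $y(h)\to y_0$ and $\psi_h(0)$ is bounded, we deduce from \eqref{psih} that
$$
\limsup_{h\to0}\int_0^{T-h}\big(M\|\psi_h\|_\omega-\langle u^h,\psi_h\rangle\big)\,dt\le0.
$$
The integrand is non-negative. By \eqref{conv}, it converges to $M\|\psi\|_\omega-\langle u,\psi\rangle$ in $L^1(0,t)$ for every $t<T$. Hence $\langle u,\psi\rangle=M\|\psi\|_\omega$ a.e.\ in $(0,T)$. Lemma \ref{lem:nontriv} and the equality case of the Cauchy--Schwarz inequality give \eqref{sign}.
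\end{proof}

The function $\psi$ was constructed without reference to $u$. So all optimal controls coincide, and Theorem \ref{thm:pos} is proved. \qed

\subsection{Non-uniqueness for a small ball}\label{subs:neg}
Now let $\Om=B_1$ and $\omega=B_r$ with $r<\frac12$, and put $D:=\log(1/r)$. Unless indicated otherwise, constants depend only on $n$. We need three auxiliary results. The first bounds the cost of removing an eigenfunction, with the dependence on $r$ made explicit in the exponent.

\begin{Lemma}[Removing a mode]\label{lem:kill}
Let $\varphi$ be as in \eqref{eigen}, with eigenvalue $\lambda$, and let $0<\tau\le1$. There is a control $u_\varphi$, supported in $\overline\omega\times[0.99\,\tau,\tau]$, which steers $\varphi$ to $0$ in time $\tau$ for the equation with $a=0$, and which satisfies
$$
\sup|u_\varphi|\le C(n,r)\exp\big((D+3)\sqrt\lambda+C/\tau-0.99\,\lambda\tau\big).
$$
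\end{Lemma}
\begin{proof}
\textit{Step 1: a cut-off in time.} Let $N:=\lceil400/\tau\rceil$ and $\alpha_i:=2/\max\{i,N\}^2$ for $i\ge1$. Then $\sum_i\alpha_i\le\tau/100$. By \cite[Theorem 1.3.5]{H}, there is a smooth $\chi:\R\to[0,1]$, equal to $1$ for $t\le0.99\,\tau$ and to $0$ for $t\ge\tau$, such that
$$
|\chi^{(l)}|\le\frac{2^l}{\alpha_1\cdots\alpha_l}=\prod_{i=1}^l\max\{i,N\}^2\le e^{2N}(l!)^2.
$$
Set $g(t):=\chi(t)e^{-\lambda t}$. By the Leibniz rule and the inequality $\binom{i}{l}\le\binom{2i}{2l}$, for $t\ge0.99\,\tau$ we have
\begin{equation}\label{gsum}
\sum_{i\ge0}\frac{|g^{(i)}(t)|}{(2i)!}\le e^{-0.99\lambda\tau}\sum_{l\ge0}\frac{|\chi^{(l)}(t)|}{(2l)!}\sum_{i\ge0}\frac{\lambda^i}{(2i)!}\le2e^{2N+\sqrt\lambda-0.99\lambda\tau}.
\end{equation}

\textit{Step 2: solving inwards from the boundary.} For $0<\rho\le1$, define
$$
e_0(\rho):=\frac{\sinh(\nu\log(1/\rho))}\nu,\qquad e_i(\rho):=\int_\rho^1\frac{\sinh(\nu\log(s/\rho))}\nu\,s\,e_{i-1}(s)\,ds,
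$$
with the obvious meaning if $\nu=0$. Then $L_\nu e_0=0$, $e_0(1)=0$ and $e_0'(1)=-1$. For $i\ge1$, we have $L_\nu e_i=e_{i-1}$ and $e_i(1)=e_i'(1)=0$.

The kernel in the integral is at most $(s/\rho)^{\nu+1}(s-\rho)$, and its $\rho$-derivative has modulus at most $(s/\rho)^{\nu+1}$. By induction,
\begin{equation}\label{ei}
0\le e_i\le\rho^{-\nu-1}\frac{(1-\rho)^{2i+1}}{(2i+1)!},\qquad|e_i'|\le\rho^{-\nu-1}\frac{(1-\rho)^{2i}}{(2i)!}.
\end{equation}
Set
$$Y(\rho,t):=\sqrt{2\lambda}\,\sum_{i\ge0}g^{(i)}(t)e_i(\rho).$$
As $(l!)^2/(2l)!$ decays geometrically, the computation in \eqref{gsum} also justifies termwise differentiation. Thus $\partial_tY=L_\nu Y$, $Y(1,t)=0$ and $Y(\rho,\tau)=0$. For $t\le0.99\,\tau$ we have $Y=e^{-\lambda t}R$, by uniqueness for the Cauchy problem \eqref{radial}.

\textit{Step 3: the control.} Take a smooth $\zeta(\rho)$ equal to $0$ for $\rho\le r/2$ and to $1$ for $\rho\ge r$. The function
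$$y:=\rho^{1-n/2}\big(\zeta Y+(1-\zeta)gR\big)H$$
equals $\varphi$ at $t=0$, and it vanishes at $t=\tau$ and on $\partial\Om$. Moreover,
$$
u_\varphi:=\partial_ty-\Delta y=(1-\zeta)\chi'e^{-\lambda t}\varphi-\rho^{1-n/2}\Big(2\zeta'\partial_\rho+\zeta''+\frac{\zeta'}\rho\Big)(Y-gR)\,H
$$
has the required support. For $\rho\ge r/2$ we have $\rho^{-\nu}\le e^{(D+1)\sqrt\lambda}$, since $\nu\le\sqrt\lambda$. The quantities $\sqrt\lambda\sup|H|$ and $\|\varphi\|_{C^1}$ grow polynomially in $\lambda$, so they are at most $Ce^{\sqrt\lambda}$. The estimate now follows from \eqref{gsum} and \eqref{ei}.
\end{proof}

Write $x_1+ix_2=qe^{i\theta}$. For an integer $k\ge1$, let $X(k)\subset L^2(\Om)$ be the space of functions
$$\sum_{l\ge1}f_l\sin(lk\theta),\qquad f_l\mbox{ independent of }\theta.$$
It is invariant under multiplication by $\cos(k\theta)$ and by bounded functions independent of $\theta$. Each summand $\{f\sin(lk\theta)\}$ is invariant under $S(t)$, and is spanned by eigenfunctions \eqref{eigen} of degree $m\ge lk$, whose eigenvalues exceed $(lk)^2$. We always use a basis adapted to this decomposition. Keeping only the derivative in $\theta$, we see that
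\begin{equation}\label{hardy}
\int_\Om|\nabla f|^2\ge k^2\int_\Om\frac{f^2}{\rho^2}\qquad\forall f\in X(k)\cap H^1_0(\Om).
\end{equation}

Up to a factor, the only harmonic of degree $k$ occurring in $X(k)$ is $q^k\sin(k\theta)$. So the lowest eigenvalue in $X(k)$ is $\lambda(k)=j_{\nu,1}^2$, where $\nu=k+\frac n2-1$. Its normalised eigenfunction is
$$
\varphi(k)=\rho^{\frac{1-n}2}w_k(\rho)\,c_k\,(q/\rho)^k\sin(k\theta),
$$
where $w_k:=\sqrt\rho\,R>0$ and $c_k>0$ normalises the spherical harmonic. Moreover,
\begin{equation}\label{gap}
\lambda(k)=k^2+O(k^{4/3}),\qquad\mbox{and all other eigenvalues in $X(k)$ are at least }\lambda(k)+2k.
\end{equation}
For degree $k$, this follows from \eqref{zeros}. For higher degrees, it follows by comparing Rayleigh quotients, since $((\nu+1)^2-\nu^2)\rho^{-2}\ge2k$.

The next estimate is obtained by the weighted energy method of Davies \cite{Da}.

\begin{Lemma}[Poor visibility]\label{lem:vis}
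If $f\in X(k)$ vanishes in $B_{1/2}$, then $\|S(t)f\|_\omega\le(2r)^k\|f\|$ for all $t\ge0$.
\end{Lemma}
\begin{proof}
Let $w:=\max\{\rho,r\}^{-k}$ and $z:=S(t)f$. Then $wz\in X(k)$ and $|\nabla w|\le kw/\rho$. By \eqref{hardy},
$$\frac12\frac d{dt}\|wz\|^2=-\|\nabla(wz)\|^2+\|z\nabla w\|^2\le0.$$
Hence $r^{-k}\|z\|_\omega\le\|wz\|\le\|wf\|\le2^k\|f\|$.
\end{proof}

Fix a smooth $\beta:\R\to[0,1]$ with $\beta(q)=0$ for $q\le\frac12$ and $\beta(q)=1$ for $q\ge\frac34$, and set $b(k):=\beta(q)\cos(k\theta)$.

\begin{Lemma}[Coupling of consecutive modes]\label{lem:overlap}
There is $\kappa>0$ such that $\langle b(k)\varphi(k),\varphi(2k)\rangle\ge2\kappa$ for all large $k$.
\end{Lemma}
\begin{proof}
The mean of $\cos(k\theta)\sin(k\theta)\sin(2k\theta)$ is $\frac14$. So the inner product equals
$$
\int_0^1w_k(\rho)w_{2k}(\rho)\left(\frac{c_kc_{2k}}4\int_{\Sp}\beta(\rho q)\,q^{3k}\right)d\rho,
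$$
and the integrand is non-negative. The integral $\int_{\Sp}q^m$ is comparable to $m^{1-n/2}$, and $c_k^{-2}=\frac12\int_{\Sp}q^{2k}$. The region $\{q<\frac67\}$ contributes an exponentially small amount. Thus the bracket is bounded below by a positive constant, for $\rho\ge\frac78$ and large $k$.

By \eqref{radial}, $w_k''+(\lambda(k)-(\nu^2-\frac14)\rho^{-2})w_k=0$, with $w_k(1)=0$ and $w_k'(1)=-\sqrt{2\lambda(k)}$. By \eqref{gap}, the coefficient of $w_k$ is at most $\Gamma_k^2$, where $\Gamma_k:=Ck^{2/3}$. Sturm comparison gives
$$
w_k(1-x)\ge\sqrt{2\lambda(k)}\,\frac{\sin(\Gamma_kx)}{\Gamma_k}\ge kx\qquad\mbox{for }0\le x\le1/\Gamma_k.
$$
Hence, for large $k$, we have $\int_{7/8}^1w_kw_{2k}\,d\rho\ge\frac23k^2\Gamma_{2k}^{-3}$, which is a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We take $D$ large, depending only on $n$, and then an integer $k_0$ large, depending on $n$, $r$ and $\Lambda$. For $j\ge0$, let
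$$
k_j:=2^jk_0,\qquad\tau_j:=\frac{0.4\,D}{k_j},\qquad\delta_j:=k_j^{-3},\qquad\eps_j:=e^{-0.18Dk_j}.
$$
We write $X_j,\lambda_j,\varphi_j,b_j$ for $X(k_j),\lambda(k_j),\varphi(k_j),b(k_j)$, and $\Pi_j$ for the orthogonal projection onto $X_j$. Note that $X_{j+1}\subset X_j$. The symbol $O_j$ stands for any quantity of modulus at most $C(n,r)k_j^{1/3}$. For instance,
$$\lambda_j\tau_j=0.4\,Dk_j+O_j.$$

\textit{Step 1: the potential.} Starting at $t=0$, place consecutive intervals $I_0,J_0,I_1,J_1,\dots$, with $|I_j|=\tau_j$ and $|J_j|=\delta_j$. Their total length $T$ is less than $1$ when $k_0$ is large. Let $t_j$ be the midpoint of $I_j$. Fix a non-negative $\chi_0\in C_c^\infty(0,1)$ with integral $1$, and set
$$
a(x,t):=-\frac{\eps_j}{\delta_j}\,\chi_0\Big(\frac{t-\inf J_j}{\delta_j}\Big)\,b_j(x)\quad\mbox{for }t\in J_j,\qquad a:=0\quad\mbox{otherwise}.
$$
Every derivative of $a$ is bounded on $J_j$ by a constant times $\eps_j$ times a power of $k_j$. So $a$ is smooth, also across $t=T$, and $|a|\le1/\Lambda$ for large $k_0$.

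Let $G_j$ be the evolution operator of \eqref{state} across $J_j$, with $u=0$. Both the equation and its adjoint preserve $X_j$ during $J_j$. Iterating Duhamel's formula, we get
\begin{equation}\label{dyson}
\|G_j-S(\delta_j)-\eps_jK_j\|\le\eps_j^2,\qquad K_j:=\int_0^1\chi_0(s)\,S((1-s)\delta_j)\,b_j\,S(s\delta_j)\,ds.
\end{equation}
We have $\|K_j\|\le1$. Since $\lambda_{j+1}\delta_j$ is small, Lemma \ref{lem:overlap} gives
$$\kappa_j:=\langle K_j\varphi_j,\varphi_{j+1}\rangle\in[\kappa,1].$$

\textit{Step 2: the transfer operators.} Define
$$
W_j:=S(\tau_{j+1}/2)\,\Pi_{j+1}\,G_j\,S(\tau_j/2):X_j\to X_{j+1}
$$
and
$$
\gamma_j:=\eps_j\kappa_je^{-(\lambda_j\tau_j+\lambda_{j+1}\tau_{j+1})/2}=e^{-0.78Dk_j+O_j}.
$$
We claim that
\begin{equation}\label{rankone}
\big\|\gamma_j^{-1}W_jv-\langle v,\varphi_j\rangle\varphi_{j+1}\big\|\le\tfrac15\|v\|\qquad\forall v\in X_j.
\end{equation}
By \eqref{gap}, the operator $e^{\lambda_j\tau_j/2}S(\tau_j/2)$ is a contraction on $X_j$, and it differs from the projection onto $\varphi_j$ by at most $e^{-0.4D}$ in norm. Insert \eqref{dyson} into the definition of $\gamma_j^{-1}W_j$. The term $\eps_jK_j$ gives the rank-one operator in \eqref{rankone}, with an error of at most $2e^{-0.4D}/\kappa$. The remainder in \eqref{dyson} contributes at most $\eps_j/\kappa$. The term $S(\delta_j)$ commutes with $\Pi_{j+1}$, so it contributes at most
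$$
(\eps_j\kappa)^{-1}e^{-(\lambda_{j+1}-\lambda_j)\tau_j/2}=e^{-0.42Dk_j+O_j}.
$$
Thus \eqref{rankone} holds for $D$ and $k_0$ large.

Consider the cones
$$\C_j:=\big\{v\in X_j:\ \|v-\langle v,\varphi_j\rangle\varphi_j\|\le\tfrac12\langle v,\varphi_j\rangle\big\}.$$
For $v\in\C_j$, the right-hand side of \eqref{rankone} is at most $\frac14\langle v,\varphi_j\rangle$. It follows that $W_j\C_j\subset\C_{j+1}$ and that $\frac12\gamma_j\|v\|\le\|W_jv\|\le2\gamma_j\|v\|$ on $\C_j$. In the same way, $W_j^*\C_{j+1}\subset\C_j$. Note also that
\begin{equation}\label{angle}
\langle v,v'\rangle\ge\tfrac12\|v\|\,\|v'\|\qquad\forall v,v'\in\C_j.
\end{equation}
Set $v_0:=e^{-0.78Dk_0}\varphi_0$ and $v_{j+1}:=W_jv_j$. Since $k_0+\dots+k_{j-1}=k_j-k_0$, we obtain
\begin{equation}\label{size}
v_j\in\C_j,\qquad\|v_j\|=e^{-0.78Dk_j+O_j}.
\end{equation}
We choose the initial datum $y_0:=e^{\lambda_0\tau_0/2}v_0$.

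\textit{Step 3: a small control at time $T$.} We construct $u$, equal to zero on $I_0$ and on all $J_j$, so that the state at the end of $I_j$ is
$$\bar v_j:=S(\tau_j/2)v_j,\qquad\|\bar v_j\|\le e^{-0.98Dk_j+O_j}.$$
This holds for $j=0$. Assume it for some $j$. The state at the beginning of $I_{j+1}$ is then $G_j\bar v_j$. Its component $\Pi_{j+1}G_j\bar v_j$ evolves freely into $\bar v_{j+1}$. So it is enough to steer
$$f:=(1-\Pi_{j+1})G_j\bar v_j$$
to zero during $I_{j+1}$.

Write $f=f'+f''$ with $f':=(1-\Pi_{j+1})S(\delta_j)\bar v_j$. To estimate $f''$, note that $K_j$ maps the component of $\bar v_j$ with angular dependence $\sin(k_j\theta)$ into $X_{j+1}$. The other components involve only eigenvalues larger than $4k_j^2$, so together they have norm at most $e^{-0.8Dk_j}\|v_j\|$. By \eqref{dyson} and \eqref{size},
$$
\|f''\|\le\eps_je^{-0.8Dk_j}\|v_j\|+\eps_j^2\|\bar v_j\|\le e^{-1.34Dk_j+O_j}.
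$$
Let $\varphi$ be a basis eigenfunction, and write its eigenvalue as $\lambda=(xk_j)^2$ with $x>0$. Then
$$
|\langle f',\varphi\rangle|\le e^{-\lambda\tau_j/2}\|v_j\|\le e^{-(0.2x^2+0.78)Dk_j+O_j}.
$$

Apply Lemma \ref{lem:kill} with $\tau=\tau_{j+1}=0.2\,D/k_j$. We have $3\sqrt\lambda-0.005\,\lambda\tau\le450/\tau$, and $(C+450)/\tau\le0.01\,Dk_j$ if $D$ is large. Therefore
$$
\sup|u_\varphi|\le e^{-0.005\lambda\tau}\exp\big((x-0.196\,x^2+0.01)Dk_j+O_j\big).
$$
For all $x$ we have
$$
x-0.396\,x^2+0.01-0.78\le-0.13,\qquad x-0.196\,x^2+0.01-1.34\le-0.054.
$$
By Weyl's law, $\sum_\varphi e^{-0.005\lambda\tau}\le C\tau^{-n/2}=e^{O_j}$. Hence the control $u:=\sum_\varphi\langle f,\varphi\rangle u_\varphi$, translated to $I_{j+1}$, removes $f$ and is bounded by $e^{-0.054Dk_j+O_j}$. This completes the induction.

Since $\bar v_j\to0$, continuity gives $y_u(T)=0$. The control is active only in the last hundredth of each $I_j$, and for large $k_0$ it satisfies
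\begin{equation}\label{upper}
\sup|u|\le e^{-Dk_0/20}.
\end{equation}

\textit{Step 4: multipliers before time $T$.} By \eqref{hardy},
$$\lambda_l\ge k_l^2\big(1+3\|\varphi_l\|_{L^2(B_{1/2})}^2\big).$$
So $\|\varphi_l\|^2_{L^2(B_{1/2})}\le\frac15$ for all $l$ when $k_0$ is large, and this implies $\mathbf 1_{\{\rho>1/2\}}\varphi_l\in\C_l$.

Fix $l\ge1$. Let $\psi_l\in\A_{t_l}$ have as final value the positive multiple of $\mathbf 1_{\{\rho>1/2\}}\varphi_l$ for which $\langle v_l,\psi_l(t_l)\rangle=1$. Going backwards in time, we see for $j<l$ that $\psi_l(t)\in X_j$ on $J_j$, and that $\psi_l(t_j)=W_j^*\psi_l(t_{j+1})$. Hence $\psi_l(t_j)\in\C_j$ and $\langle v_j,\psi_l(t_j)\rangle=1$ for all $j\le l$. In particular,
\begin{equation}\label{pair}
\langle y_0,\psi_l(0)\rangle=1,
\end{equation}
and \eqref{angle} and \eqref{size} give $\|\psi_l(t_j)\|\le e^{0.78Dk_j+O_j}$, uniformly in $l$.

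For $j<l$ and $t\in J_j$, it follows that
$$\|\psi_l(t)\|\le e^{\eps_j}e^{-\lambda_{j+1}\tau_{j+1}/2}\|\psi_l(t_{j+1})\|\le e^{1.16Dk_j+O_j}.$$
Consequently,
$$
\int_{J_j}\|a\psi_l\|\,dt\le e^{0.98Dk_j+O_j}.
$$
Now use Duhamel's formula
$$
\psi_l(t)=S(t_l-t)\psi_l(t_l)-\int_t^{t_l}S(t'-t)(a\psi_l)(t')\,dt'.
$$
For $t'\in J_j$, the source belongs to $X_j$ and vanishes in $B_{1/2}$. The final value has the same properties with $j=l$. By Lemma \ref{lem:vis}, if $\log2\le0.005\,D$ and $k_0$ is large, then
\begin{equation}\label{lower}
\|\psi_l(t)\|_\omega\le\sum_{j=0}^l(2e^{-D})^{k_j}e^{0.98Dk_j+O_j}\le2e^{-Dk_0/100}\qquad\forall t\in[0,t_l].
\end{equation}

\textit{Step 5: conclusion.} Suppose that a control $\tilde u$ steers $y_0$ to zero at a time $T'<T$. Set $\tilde u=0$ after $T'$, and choose $l$ with $t_l>T'$. Then \eqref{duality}, \eqref{pair} and \eqref{lower} give
\begin{equation}\label{cost}
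\int_0^{T'}\|\tilde u(t)\|_\omega\,dt\ge\tfrac12e^{Dk_0/100}.
\end{equation}
Take $k_0$ so large that the right-hand side of \eqref{cost} exceeds $\Lambda$, and that of \eqref{upper} is less than $1/\Lambda$. Since $T<1$ and $|\omega|\le1$, we conclude that $T(M)=T$ for all $M\in[1/\Lambda,\Lambda]$, and that the control $u$ of Step 3 is optimal.

Finally, let $\phi\in C_c^\infty(\omega\times(0,T))$ be small in $C^2$. The control $u+(\partial_t-\Delta+a)\phi$ belongs to $\U_M$, and its state is $y_u+\phi$. So it is optimal as well, and different functions $\phi$ give different controls.
\end{proof}

\begin{Remark}
The values of $a$ after time $T$ play no role. So the potential in Theorem \ref{thm:neg} may also be taken smooth and periodic in time.
\end{Remark}

\section{More general constraints}\label{sec:gen}
The counterexample does not depend on the particular norm in the definition of $\U_M$. For $1\le p_1\le\infty$ and $2\le p_2\le\infty$, consider problem \eqref{problem} under the constraint
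\begin{equation}\label{gen}
\|u\|_{L^{p_1}(0,\infty;L^{p_2}(\omega))}\le M.
\end{equation}
The choice $p_1=p_2=\infty$ is the pointwise constraint $|u(x,t)|\le M$.

\begin{Theorem}\label{thm:gen}
The conclusions of Theorem \ref{thm:neg} hold under each of the constraints \eqref{gen}, with the same $T$, $y_0$ and $a$. Moreover, for every $M\in[1/\Lambda,\Lambda]$ there is an optimal control for which the inequality \eqref{gen} is strict.
\end{Theorem}
\begin{proof}
Recall that $T<1$ and $|\omega|\le1$. For controls supported in $\omega\times(0,T)$, the norm in \eqref{gen} is therefore at most the supremum norm, and at least the norm of $L^1(0,T;L^2(\omega))$. By \eqref{upper}, the control of Step 3 satisfies \eqref{gen} strictly. By \eqref{cost}, no admissible control reaches zero before time $T$. Non-uniqueness follows as in Step 5.
\end{proof}

\end{document}
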